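\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Exp}{Exp}

\title[The domain of the $p$-adic incomplete gamma function]
{The domain of holomorphy of the\\ $p$-adic incomplete gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We continue the $p$-adic incomplete gamma function of O'Desky and Richman, with its elementary factor removed, to a rigid analytic function of two variables, and we determine its domain of holomorphy. For each value of the first variable in $\CC_p$, this domain omits exactly one closed disk. The upper and lower incomplete gamma functions turn out to be analytic continuations of each other up to sign. Residues around the omitted disks give Morita's gamma function and the derivative of Diamond's log gamma function. We also extend the O'Desky--Richman criterion for $p$-adic continuity to functions whose $m$-values are not $p$-integral.
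\end{abstract}

\maketitle

\section{Introduction}

Our main aim is to find out how far the $p$-adic incomplete gamma function can be continued analytically. O'Desky and Richman \cite[Theorem~1.1]{OR} interpolated the values $\Gamma(n,r)=\int_r^\infty y^{n-1}e^{-y}\,dy$, at positive integers $n,r$ with $r\equiv1\pmod p$, by the continuous function
\begin{equation}\label{eq:OR}
\Gamma_p(s,r)=\exp_p(pr)\,r^s\sum_{k=0}^\infty (s-1)^{\ul k}\,r^{-k-1}
\qquad\text{on }\ZZ_p\times(1+p\ZZ_p).
\end{equation}
Here $x^{\ul k}=x(x-1)\cdots(x-k+1)$. The factor in front of the sum stands for $e^{-r}r^s$ and depends on the choice of a $p$-adic value for $e$. The sum involves no choice, since it interpolates the rational numbers $r^{-n}e^r\Gamma(n,r)$. It is this sum that we continue.

Put $\rho=p^{-1/(p-1)}$. For $s\in\CC_p$ let
\[
\sigma(s)=\exp\int_{\ZZ_p}\log|s-x|\,dx
\]
be the geometric mean of the distances from $s$ to the points of $\ZZ_p$, taken with respect to the Haar probability measure. Thus $\sigma(s)=\rho$ if $s\in\ZZ_p$, and $\sigma(s)=|s|$ if $|s|>1$. Define
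\begin{align*}
D_s&=\bigl\{z\in\CC_p:\ \text{the power series $e^{-zX}(1+X)^s$ converges for }|X|<\sqrt{\rho/\sigma(s)}\,\bigr\},\\
\Omega&=\{(s,z)\in\CC_p^2:\ z\notin D_s\}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $p$ be any prime.
\begin{enumerate}[(a)]
\item For every $s\in\CC_p$, the set $D_s$ is a closed disk of radius $\sqrt{\rho\,\sigma(s)}$. It is the disk $|z|\le\rho$ if $s\in\ZZ_p$, and otherwise it lies in the circle $|z|=\sigma(s)$.

\item The set $\Omega$ is an increasing union of affinoid subdomains of the plane and is connected. There is a unique rigid analytic function $g$ on $\Omega$ such that $g(n,r)=r^{-n}e^r\Gamma(n,r)$ for all positive integers $n,r$ with $r\equiv1\pmod p$. It satisfies
\begin{align}
g(s,z)&=\sum_{k=0}^\infty(s-1)^{\ul k}\,z^{-k-1}
&&\text{if }|z|>\sigma(s),\label{eq:upper}\\
g(s,z)&=-\sum_{k=0}^\infty\frac{z^k}{s(s+1)\cdots(s+k)}
&&\text{if }|z|<\sigma(s)\text{ and }s\notin\ZZ_p.\label{eq:lower}
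\end{align}
On all of $\Omega$ it is the limit, as $m\to\infty$, of the $p^m$th convergents of Legendre's continued fraction
\begin{equation}\label{eq:cf}
\cfrac{1}{z+1-s-\cfrac{1(1-s)}{z+3-s-\cfrac{2(2-s)}{z+5-s-\cdots}}}\ .
\end{equation}

\item The set $\Omega$ is the domain of holomorphy of $g$. That is, let $V$ be a connected affinoid subdomain of the plane, and let $h$ be an analytic function on $V$ which agrees with $g$ on a nonempty open subset of $V\cap\Omega$. Then $V\subset\Omega$. The same holds if $V$ is a connected affinoid subdomain of a line $z=z_0$ with $z_0\ne0$, or of a line $s=s_0$ with $s_0$ not a positive integer.
\end{enumerate}
\end{theorem}

The lines left out of (c) are true exceptions, because $g$ is a rational function on each of them. Over the complex numbers, the sum in \eqref{eq:lower} equals $z^{-s}e^z\int_0^zy^{s-1}e^{-y}\,dy$ when $\operatorname{Re}s>0$. So, $p$-adically, the upper incomplete gamma function continues to the negative of the lower one.

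The elementary factor can be put back at the price of a choice. Extend $\exp_p$ to a homomorphism $\Exp\colon\CC_p\to\CC_p^\times$, which is possible because $\CC_p^\times$ is divisible. Then $\Exp(pz+s\log_pz)\,g(s,z)$ is locally analytic on $\Omega\cap\{z\ne0\}$ and restricts to \eqref{eq:OR}. (For $p=2$ such a choice is already needed in \eqref{eq:OR}.)

We find a center of $D_s$ by a finite algorithm for every $p$, and by a closed formula for $p\ge5$ (Proposition~\ref{prop:center}). Here is the simplest case. Let $d_n$ be the number of derangements of $n$ letters.

\begin{corollary}\label{cor:der}
Let $p\ge5$. If $s$ has distance at least $1$ from $\ZZ_p$, then
\[
D_s=\bigl\{z:\ |z-s+s^{1/p}|\le\sqrt{\rho|s|}\,\bigr\}
\]
for any choice of $p$th root. The function $n\mapsto(-1)^nd_n$ extends to a rigid analytic function whose domain of holomorphy is
\[
\bigl\{s\in\CC_p:\ |s^p-s+1|>p^{-p/(2p-2)}\bigr\}.
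\]
\end{corollary}

\subsection{The gamma functions of Morita and Diamond}

O'Desky and Richman asked in \cite[\S5.3]{OR} whether their function is related to Morita's gamma function $\Gamma_{p,\mathrm M}$ \cite{Morita} or to Diamond's log gamma function $G_p$ \cite{Diamond}. Both relations appear once $s$ is allowed to leave $\ZZ_p$. For a function analytic on an annulus surrounding $D_s$, let $\Res_{D_s}$ denote the coefficient of $(z-c)^{-1}$ in its Laurent expansion, where $c\in D_s$.

\begin{theorem}\label{thm:res}
For every $s\in\CC_p\setminus\ZZ_p$,
\[
G_p'(s)=\Res_{D_s}\bigl(g(s,z)\log_pz\bigr).
\]
Choose $u_1,\dots,u_{p-1}\in\ZZ_p$ with $u_j\equiv j\pmod p$ and $u_1\cdots u_{p-1}=-1$. Then for every $x\in\ZZ_p$,
\[
\Gamma_{p,\mathrm M}(px)=\prod_{j=1}^{p-1}\Res_{D_{j/p}}\bigl(g(j/p,z)\,(pz/u_j)^x\bigr).
\]
\end{theorem}

\subsection{Continuity without integral $m$-values}

The $m$-values of a function $f\colon\NN\to\CC_p$ with $f(0)=1$ are defined by
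\[
\sum_{n=0}^\infty f(n)\frac{X^n}{n!}=\exp\Bigl(\sum_{k=1}^\infty m_k\frac{X^k}k\Bigr).
\]
When they lie in $\ZZ_p$, the function $f$ is $p$-adically continuous exactly when $m_1-m_p\equiv1\pmod p$ \cite[Theorem~1.2]{OR}. The same paper asks for a version that applies to arbitrary $\CC_p$-valued functions and detects finer regularity. Unbounded functions are not continuous, and an affine change of the values turns any bounded $f$ into one with $f(0)=1$ and $|f|\le1$. So the following test applies to every function.

\begin{theorem}\label{thm:m}
Let $f\colon\NN\to\CC_p$ satisfy $f(0)=1$ and $|f|\le1$, and put $\kappa_k=(k-1)!\,m_k$. Then $|\kappa_k|\le1$ for all $k$, and $f$ is $p$-adically continuous if and only if $\kappa_k\to0$ and
\begin{equation}\label{eq:cong}
\kappa_1+\kappa_p^{1/p}+\kappa_{p^2}^{1/p^2}+\cdots=1
\quad\text{in the residue field of }\CC_p.
\end{equation}
Moreover, $f$ extends to a $C^\alpha$ function for $\alpha\in\NN$ (resp.\ a Lipschitz function, a locally analytic function) on $\ZZ_p$ if and only if \eqref{eq:cong} holds and $k^\alpha|\kappa_k|\to0$ (resp.\ $k|\kappa_k|$ is bounded, $\limsup|\kappa_k|^{1/k}<1$).
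\end{theorem}

If all $m_k$ lie in $\ZZ_p$, the decay conditions are automatic and the left side of \eqref{eq:cong} is $m_1-m_p$. For a different kind of example, let $f(n)$ count the partitions of an $n$-element set into blocks with sizes in a given set $L$. Then $\kappa$ is the indicator function of $L$. So $f$ is $p$-adically continuous exactly when $L$ is finite and $\#\{j\ge0:p^j\in L\}\equiv1\pmod p$.

\medskip
The closest earlier results are the following. The part of $\Omega$ lying over $s\in\ZZ_p$ is in effect found in \cite[\S4.2]{OR}. It is shown there that \eqref{eq:upper} is locally analytic in $s\in\ZZ_p$ for fixed $|z|>\rho$, and that no continuous interpolation exists for $0<|z|\le\rho$. Buckingham constructed $\Gamma_p(\cdot,r)$ on $\ZZ_p$ by an integral transform, first for $|r-1|<1$ \cite{B1} and then for rational $r$ with $|r|=1$ \cite{B2}. The latter paper also proves the continuity of $f$ when $|m_1-1|<1$ and all $|m_k/k|\le1$. A different incomplete gamma function, modeled on Morita's, is defined in \cite{LRTWY}.

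For fixed $z$, the expansion of \eqref{eq:lower} in powers of $1/s$ generates the Bell polynomials up to signs. Barsky \cite{Barsky} and Mazouz \cite{Mazouz} continued such one-variable series as analytic elements, and the Artin--Schreier polynomial of Corollary~\ref{cor:der} is familiar from that theory. For $s=0$, the $p$-adic convergence of the continued fraction is studied in \cite{EMS}.

\subsection*{Notation}

We write $\NN=\{0,1,2,\dots\}$. The absolute value on $\CC_p$ satisfies $|p|=1/p$, its valuation ring is $\OO$, and the maximal ideal of $\OO$ is $\mm$. We fix $\pi\in\CC_p$ with $\pi^{p-1}=-p$, so that $|\pi|=\rho$. The Iwasawa logarithm is $\log_p$. For $s\in\CC_p$ we put
\[
\delta=\min_{a\in\ZZ_p}|s-a|,\qquad \sigma=\sigma(s),\qquad \eps=\rho/\sigma,\qquad R=\sqrt{\rho\sigma}=\rho\eps^{-1/2},
\]
and show the dependence on $s$ only when needed.

\section{Preliminaries}

This section collects the facts about power series and affinoids that we use. General references are \cite{Robert} and \cite{BGR}.

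Put $\omega(k)=|k!|\rho^{-k}$. By Legendre's formula $\omega(k)=\rho^{-S(k)}$, where $S(k)$ is the sum of the base $p$ digits of $k$. Hence
\begin{equation}\label{eq:omega}
\rho^{-1}\le\omega(k)\le pk\qquad(k\ge1),
\end{equation}
with equality on the left exactly when $k$ is a power of $p$.

For $t>0$, let $\UU(t)$ be the set of series $1+\sum_{k\ge1}a_kX^k$ over $\CC_p$ with $|a_k|t^k\le1$ for all $k$. By the theory of Newton polygons, these are the series with constant term $1$ which converge and have no zero on $|X|<t$. The set $\UU(t)$ is a multiplicative group, is closed in the $X$-adic topology, and shrinks as $t$ grows. We use three further properties.
\begin{enumerate}
\item[(U1)] The series $\exp(aX^k)$ converges on $|X|<t$ if and only if $|a|t^k\le\rho$, and then it lies in $\UU(t)$.
\item[(U2)] If $t\le1$, $F\in\UU(t^k)$ and $W\in X^k\OO[\![X]\!]$, then $F(W)\in\UU(t)$.
\item[(U3)] The Artin--Hasse series $E(X)=\exp(\sum_{j\ge0}X^{p^j}/p^j)$ lies in $\UU(1)$. Also $\exp(\pi(X-X^{p^j}))\in\UU(t)$ whenever $t^{p^j}\le p^{(p-1)/p}$.
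\end{enumerate}
For $j=1$ the last assertion is Dwork's estimate \cite[Chapter~7]{Robert}. The general case follows by writing $X-X^{p^j}=\sum_{i<j}(X^{p^i}-X^{p^{i+1}})$.

\begin{lemma}\label{lem:sigma}
Let $s\in\CC_p$ and let $N$ be a power of $p$.
\begin{enumerate}[(a)]
\item The number $\sigma$ is a strictly increasing function of $\delta$. It equals $\rho$ if $\delta=0$ and $|s|$ if $\delta\ge1$. Moreover $\sigma^N\ge\delta\,|(N-1)!|$.
\item If $\delta\ge1/N$, then $|s^{\ul N}|=\sigma^N$. In all cases $\sigma^N\le\max(|s^{\ul N}|,|N!|)\le\sigma^N/\rho$.
\item We have $(1+X)^s\in\UU(\eps)$. If $s\notin\ZZ_p$, its radius of convergence is exactly $\eps$, and $\eps<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a\in\ZZ_p$ with $|s-a|=\delta$. Then $|s-x|=\max(\delta,|x-a|)$ for $x\in\ZZ_p$, so $\log\sigma=\int\log\max(\delta,|x|)\,dx$. Since $\int\log|x|\,dx=\log\rho$, this gives (a). For the last inequality in (a), split the integral over the cosets of $N\ZZ_p$.

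If $\delta\ge1/N$, then $|s-x|$ is constant on each coset, and so $|s^{\ul N}|=\sigma^N$. If $\delta<1/N$, then $|s-x|\le\max(1/N,|x-a|)$, so both $|s^{\ul N}|$ and $\sigma^N$ are at most $|N!|$. As $|N!|=\rho^{N-1}\le\sigma^N/\rho$, we get (b).

Part (c) is clear for $s\in\ZZ_p$. Otherwise $j\mapsto|s-j|$ is periodic, so $|s^{\ul k}|^{1/k}\to\sigma$ and the radius is $\eps$. The same holds for $-s$. Hence $(1+X)^s$ has no zero on $|X|<\eps$.
\end{proof}

An affinoid subdomain of the plane or of a line means an affinoid subdomain of some closed polydisk in it. The analytic functions on such a set are bounded and are complete for the supremum norm. They glue along finite affinoid covers (Tate). Such a set is a finite union of rational subdomains (Gerritzen--Grauert). It has finitely many connected components, each affinoid, and it is connected exactly when it carries no idempotent besides $0$ and $1$. If it is connected, then, since it is smooth, an analytic function vanishing on a nonempty open subset is zero.

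\section{The omitted disks}

Here we prove Theorem~\ref{thm:main}(a) and locate the disks $D_s$. The main point is that $(1+X)^s$ agrees with a Gaussian up to a unit of much larger radius of convergence. This parallels the approximation of the complex function $\Gamma(s,z)$ by the error function when $z-s$ has size $\sqrt s$ \cite{Temme}.

\subsection{A Gaussian factorization}

The next lemma is a form of the surjectivity of the Witt vector Frobenius (cf.~\cite{DK}). Its proof uses the standard decomposition into the exponentials of Robba, Matsuda and Pulita \cite{Pulita}.

\begin{lemma}\label{lem:frob}
Let $0<t<1$ and let $a_1,a_2,\dots$ be a bounded sequence in $\CC_p$ such that $\exp\bigl(\sum_{j\ge0}a_{j+1}X^{p^j}/p^j\bigr)\in\UU(t^p)$. Then there is $a_0\in\CC_p$ such that $\exp\bigl(\sum_{j\ge0}a_jX^{p^j}/p^j\bigr)\in\UU(t)$.
\end{lemma}

\begin{proof}
For large $j$ we have $|a_j|p^jt^{p^j}\le\rho$. By (U1), replacing these $a_j$ by $0$ affects neither the hypothesis nor the conclusion. So we may assume $a_j=0$ for $j>J$, and we use induction on $J$. If $J=0$, take $a_0=0$.

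Let $J\ge1$. Substitute $\xi X$ for $X$ in the first series and multiply over all $\xi$ with $\xi^{p^{J-1}}=1$. This gives $\exp(a_JX^{p^{J-1}})\in\UU(t^p)$, so $|a_J|t^{p^J}\le\rho$. Let $\zeta$ be a root of unity of order $p^{J+1}$, and choose $w$ with $(\zeta^{p^J}-1)w^{p^J}=a_J$. Since $|\zeta^{p^J}-1|=\rho$, we have $|w|t\le1$. Put $e_j=(\zeta^{p^j}-1)w^{p^j}$. Then
\begin{align*}
\exp\Bigl(\sum_{j\ge0}e_j\frac{X^{p^j}}{p^j}\Bigr)&=\frac{E(\zeta wX)}{E(wX)}\in\UU(t),\\
\exp\Bigl(\sum_{j\ge0}e_{j+1}\frac{X^{p^j}}{p^j}\Bigr)&=\frac{E(\zeta^pw^pX)}{E(w^pX)}\in\UU(t^p).
\end{align*}
As $e_j=a_j$ for $j\ge J$, the inductive hypothesis applies to the sequence $a_j-e_j$, and the lemma follows.
\end{proof}

Define
\[
\gamma(X)=\begin{cases}
\exp(\pi X^2/2)&\text{if $p$ is odd},\\
\exp\bigl((\sqrt{-1}-1)X+\pi X^2/2\bigr)=E(\sqrt{-1}\,X)/E(X)&\text{if }p=2.
\end{cases}
\]
In both cases $\gamma\in\UU(1)$.

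\begin{proposition}\label{prop:gauss}
Let $s\notin\ZZ_p$. There are $c,\lambda\in\CC_p$ with $|c|=\sigma$ and $|\lambda|=\eps^{1/2}$, and a series $U\in\UU(\eps^{1/3})$, such that
\[
e^{-cX}(1+X)^{s-1}=\gamma(X/\lambda)\,U(X).
\]
\end{proposition}

\begin{proof}
Since $1+X\in\UU(1)$, we may replace the exponent $s-1$ by $s$. By Lemma~\ref{lem:sigma}(c) and (U2), $E(X)^s\in\UU(\eps)$. Lemma~\ref{lem:frob}, with $a_j=s$ for $j\ge1$, gives $b\in\CC_p$ such that
\begin{equation}\label{eq:b}
e^{-bX}E(X)^s\in\UU(\eps^{1/p}).
\end{equation}
Write $1+X=E(X)(1+W)$. Then $W=w_2X^2+\cdots\in X^2\ZZ_p[\![X]\!]$, where $w_2=-1/2$ for odd $p$ and $w_2=-1$ for $p=2$. By (U2),
\begin{equation}\label{eq:W}
(1+X)^sE(X)^{-s}=(1+W)^s\in\UU(\eps^{1/2}).
\end{equation}
Hence $H(X)=e^{-bX}(1+X)^s$ lies in $\UU(\eps^{1/2})$. The series $(1+X)^s$ has radius exactly $\eps<\eps^{1/2}$, so $e^{bX}$ does too. Thus $|b|=\sigma$ and $e^{bX}\in\UU(\eps)$.

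We can now sharpen \eqref{eq:W}. We have $(1+W)^s=H(W)e^{bW}$, while (U2) gives $H(W)\in\UU(\eps^{1/4})$ and $e^{b(W-w_2X^2)}\in\UU(\eps^{1/3})$. Therefore
\begin{equation}\label{eq:W2}
(1+W)^s\in\exp(bw_2X^2)\,\UU(\eps^{1/3}).
\end{equation}
We claim that for some $b'\in\CC_p$,
\begin{equation}\label{eq:claim}
(1+X)^s\in\exp(b'X-bX^2/2)\,\UU(\eps^{1/3}).
\end{equation}
For odd $p$ this follows from \eqref{eq:b} and \eqref{eq:W2}. For $p=2$, apply Lemma~\ref{lem:frob} again with $t=\eps^{1/4}$, $a_1=s-b$ and $a_j=s$ for $j\ge2$. Its hypothesis is \eqref{eq:b}. Its conclusion is that $E(X)^s\in\exp(b'X+bX^2/2)\,\UU(\eps^{1/4})$ for some $b'$. Multiplying by \eqref{eq:W2} gives \eqref{eq:claim}.

Choose $\lambda$ with $\lambda^2=-\pi/b$. Then $|\lambda|=\eps^{1/2}$, and the exponential in \eqref{eq:claim} equals $e^{cX}\gamma(X/\lambda)$ for some $c$. Since $\gamma(X/\lambda)U(X)\in\UU(\eps^{1/2})$, the argument that gave $|b|=\sigma$ also gives $|c|=\sigma$.
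\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $c$ from Proposition~\ref{prop:gauss} if $s\notin\ZZ_p$, and take $c=0$ if $s\in\ZZ_p$. In both cases
\begin{equation}\label{eq:unit}
e^{-cX}(1+X)^s\in\UU(\eps^{1/2}).
\end{equation}
So $z\in D_s$ exactly when $e^{(c-z)X}$ converges on $|X|<\eps^{1/2}$, that is, when $|z-c|\le R$. If $s\notin\ZZ_p$, then $R<\sigma=|c|$.
\end{proof}

Note that \eqref{eq:unit} holds for every $c\in D_s$. Also $D_{s+a}=D_s$ for $a\in\ZZ_p$, since $(1+X)^a\in\UU(1)$.

\subsection{A formula for the center}

By the last remark, it is enough to locate $D_s$ when $|s|=\delta$.

\begin{proposition}\label{prop:center}
Let $p\ge5$ and $|s|=\delta>0$. For each $j\ge0$, choose any $c_j$ with $c_j^{p^j}=\pi^{p^j-1}p^{-j}s$. Then $c_0+c_1+\dots+c_J\in D_s$ for all large $J$. If $\delta\ge1$, one may take $J=1$.
\end{proposition}

\begin{proof}
Put $Y_j=c_jX/\pi$, so that $E(X)^s=\prod_j\exp(\pi Y_j^{p^j})$. Put
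\[
A_j(x)=(|c_j|\eps^x/\rho)^{p^j}=\delta\,p^j\eps^{xp^j}/\rho.
\]
We have $|c_j|^{p^j}=\delta\,|(p^j-1)!|\le\sigma^{p^j}$ by Lemma~\ref{lem:sigma}(a). Hence $A_j(1)\le1$, and $A_j(1/p)=pA_{j-1}(1)\le p$ for $j\ge1$. Since $\log A_j(x)$ is affine in $x$ and $p\ge5$, we get
\[
A_j(1/2)\le p^{p/(2p-2)}\le p^{(p-1)/p}\qquad(j\ge1).
\]
By (U3), $e^{-c_jX}\exp(\pi Y_j^{p^j})\in\UU(\eps^{1/2})$ for $j\ge1$. For $j=0$ this series is $1$.

Since $\eps<1$, there is $J$ with $A_j(1/2)\le1$ for all $j>J$. For these $j$, the factor $\exp(\pi Y_j^{p^j})$ itself lies in $\UU(\eps^{1/2})$. Together with \eqref{eq:W}, this shows that $c_0+\dots+c_J\in D_s$.

If $\delta\ge1$, then $\eps=\rho/\delta$. For $j\ge2$ we then have $A_j(1/2)\le p^j\rho^{p^j/2-1}\le1$, because $p^j/2-1\ge j(p-1)$.
\end{proof}

\section{Analytic continuation}

This section constructs $g$ and proves Theorems~\ref{thm:main}(b) and~\ref{thm:res}. Throughout, $c$ denotes a point of $D_s$, and
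\[
\nu(s,z)=\max(1,|z-c|/R).
\]
This number does not depend on the choice of $c$, and $\Omega=\{\nu>1\}$.

\subsection{Continuation for fixed $s$}

Define a linear functional on $\CC_p[y]$ by $\Lambda_s(y^k)=(s-1)^{\ul k}$. Equivalently, $\Lambda_s(e^{yX})=(1+X)^{s-1}$. The numbers $b_k=\Lambda_s((y-c)^k)$ then satisfy
\begin{equation}\label{eq:B}
B(X):=\sum_{k=0}^\infty b_k\frac{X^k}{k!}=e^{-cX}(1+X)^{s-1}\in\UU(\eps^{1/2}),
\end{equation}
so $|b_k|\le\omega(k)R^k$. For $\theta>1$, let $\|\cdot\|_\theta$ be the Gauss norm on the disk $|y-c|\le\theta R$. By \eqref{eq:omega}, the constant $C_\theta=\sup_k\omega(k)\theta^{-k}$ is finite. So $\Lambda_s$ extends by continuity to the analytic functions on this disk, and
\begin{equation}\label{eq:Lambda}
|\Lambda_s(F)|\le C_\theta\|F\|_\theta.
\end{equation}
Note that $C_\theta$ does not depend on $s$. For $(s,z)\in\Omega$ we define
\begin{equation}\label{eq:g}
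g(s,z)=\Lambda_s\Bigl(\frac1{z-y}\Bigr)=\sum_{k=0}^\infty b_k(z-c)^{-k-1}.
\end{equation}

\begin{proposition}\label{prop:g}
The function $g$ satisfies \eqref{eq:upper} and \eqref{eq:lower}. On $\Omega$ it also satisfies
\begin{align}
z\,g(s+1,z)&=s\,g(s,z)+1,\label{eq:rec}\\
z\,\partial_zg(s,z)+(s-z)\,g(s,z)&=-1.\label{eq:ode}
\end{align}
\end{proposition}

\begin{proof}
The disk $D_s$ lies in $|y|\le\sigma$. So for $|z|>\sigma$, the series $\sum y^kz^{-k-1}$ converges to $1/(z-y)$ in the norm $\|\cdot\|_\theta$ when $\theta$ is close to $1$. This gives \eqref{eq:upper}. The series \eqref{eq:upper} satisfies \eqref{eq:ode} term by term. Since $g(s,\cdot)$ is analytic on the annulus $|z-c|>R$, equation \eqref{eq:ode} holds on the whole annulus.

The identity $\Lambda_{s+1}(yF)=s\Lambda_s(F)$ holds for $F=y^k$, and hence for all $F$ by continuity. Taking $F=1/(z-y)$ gives \eqref{eq:rec}. If $s\notin\ZZ_p$, then $|y|=\sigma$ on a disk larger than $D_s$, and the same identity gives
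\begin{equation}\label{eq:neg}
\Lambda_s(y^{-k})=\frac1{s(s+1)\cdots(s+k-1)}.
\end{equation}
Expanding $1/(z-y)=-\sum z^ky^{-k-1}$ for $|z|<\sigma$ now gives \eqref{eq:lower}.
\end{proof}

\subsection{Continuation in both variables}

To vary $s$ we need a description of $g$ that does not mention $c$. Define polynomials $Q_n(s,z)$, monic of degree $n$ in $z$, by
\begin{equation}\label{eq:Q}
\sum_{n=0}^\infty Q_n(s,z)\frac{T^n}{n!}=(1-T)^{s-1}e^{zT/(1-T)}=\frac{e^{(z-c)X}}{B(X)},
\qquad X=\frac T{1-T}.
\end{equation}
These are the Laguerre polynomials $n!\,L_n^{(-s)}(-z)$. They satisfy $Q_0=1$, $Q_1=z+1-s$ and
\[
Q_{n+1}=(z+2n+1-s)Q_n-n(n-s)Q_{n-1}\qquad(n\ge1).
\]
By \eqref{eq:Q}, $\Lambda_s(Q_n(s,y))=0$ for $n\ge1$. It follows that the polynomials
\[
P_n(s,z)=\Lambda_s\Bigl(\frac{Q_n(s,z)-Q_n(s,y)}{z-y}\Bigr)
\]
satisfy the same recurrence, with $P_0=0$ and $P_1=1$. So $P_n/Q_n$ is the $n$th convergent of \eqref{eq:cf}, and
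\begin{equation}\label{eq:err}
Q_n(s,z)\,g(s,z)-P_n(s,z)=\Lambda_s\Bigl(\frac{Q_n(s,y)}{z-y}\Bigr).
\end{equation}

\begin{lemma}\label{lem:Q}
Let $N$ be a power of $p$, let $(s,z)\in\CC_p^2$, and put $\nu=\nu(s,z)$. If $\nu^N>1/\rho$, then $|Q_N(s,z)|=(\nu R)^N$. Otherwise $|Q_N(s,z)|\le R^N/\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, the coefficient of $(z-c)^j$ in $Q_N$ is $N!/j!$ times the coefficient of $T^N$ in $X^j/B(X)$. By \eqref{eq:B} and (U2), this series in $T$ lies in $T^j\UU(\eps^{1/2})$. So the coefficient of $(z-c)^j$ has absolute value at most
\[
|N!/j!|\,\eps^{-(N-j)/2}=\frac{\omega(N)}{\omega(j)}R^{N-j}.
\]
By \eqref{eq:omega}, this is at most $R^{N-j}$ for $j\ge1$, and it equals $R^N/\rho$ for $j=0$. Since $Q_N$ is monic, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For $m\ge1$ and $N=p^m$, consider the rational subdomain
\[
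\Omega_m=\bigl\{(s,z):\ |s|,|z|\le p^m,\ \ \max(|N!\,s^{\ul N}|,|N!|^2)\le|pQ_N(s,z)|^2\bigr\}.
\]
By Lemma~\ref{lem:sigma}(b), the maximum lies between $R^{2N}/\rho$ and $R^{2N}/\rho^2$. So for $|s|,|z|\le p^m$, Lemma~\ref{lem:Q} gives
\[
\nu^N\ge p\rho^{-1}\ \Longrightarrow\ (s,z)\in\Omega_m\ \Longrightarrow\ \nu^N\ge p\rho^{-1/2}.
\]
Since $(p\rho^{-1/2})^p\ge p\rho^{-1}$, we get $\Omega_m\subset\Omega_{m+1}\subset\Omega$. We also see that
\begin{equation}\label{eq:exh}
\text{every bounded set on which $\inf\nu>1$ lies in some $\Omega_m$.}
\end{equation}
Thus $\Omega=\bigcup_m\Omega_m$. This union defines the rigid structure on $\Omega$: a function is rigid analytic when it is analytic on every $\Omega_m$.

Fix $m$, and choose $\theta>1$ in $p^\QQ$ with $\nu\ge\theta^2$ on $\Omega_m$. Let $N$ now be any power of $p$ with $\theta^N>1/\rho$. For $(s,z)\in\Omega_m$, Lemma~\ref{lem:Q} gives $|Q_N(s,z)|\ge(\theta^2R)^N$ and $\|Q_N(s,\cdot)\|_\theta=(\theta R)^N$. Also $\|1/(z-y)\|_\theta=|z-c|^{-1}\le\rho^{-1}$. By \eqref{eq:Lambda} and \eqref{eq:err},
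\[
|g-P_N/Q_N|\le C_\theta\rho^{-1}\theta^{-N}\qquad\text{on }\Omega_m.
\]
So $g$ is a uniform limit of analytic functions on $\Omega_m$, and it is therefore rigid analytic on $\Omega$. The interpolation property follows from \eqref{eq:upper} and the classical formula $\Gamma(n,r)=(n-1)!\,e^{-r}\sum_{k<n}r^k/k!$.

It remains to prove connectedness and uniqueness. Let $h$ be rigid analytic on $\Omega$. By \eqref{eq:exh}, $h(s,\cdot)$ is analytic on the annulus $\CC_p\setminus D_s$ for each $s$. Likewise, for $|z|>1$ the function $h(\cdot,z)$ is analytic on the disk $|s|<|z|$, because $\nu\ge|z|/\max(1,|s|)$ there. An idempotent is constant on each of these annuli and disks, and hence is constant. So $\Omega$ is connected.

Now suppose that $h$ vanishes at the interpolation points. For each positive integer $n$, the function $h(n,\cdot)$ has infinitely many zeros on $|z|=1$, so it is zero. Then for $|z|>1$, the function $h(\cdot,z)$ has infinitely many zeros on $|s|\le1$, so it vanishes on $|s|<|z|$. Thus each $h(s,\cdot)$ vanishes for large $|z|$, and $h=0$.
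\end{proof}

\subsection{Proof of Theorem~\ref{thm:res}}

By \eqref{eq:g}, $\Res_{D_s}(g(s,z)F(z))=\Lambda_s(F)$ for any $F$ analytic on a disk larger than $D_s$.

Let $s\notin\ZZ_p$, and choose $\theta>1$ with $\theta R<\sigma=|c|$. Then $F=\log_p(y/c)$ is analytic on $|y-c|\le\theta R$. As $N\to\infty$ through powers of $p$, we have $(c/y)^N=\exp(-NF)=1-NF+O(|N|^2)$ in the norm $\|\cdot\|_\theta$. Apply $\Lambda_s$, use \eqref{eq:neg}, and take logarithms. This gives
\[
N\log_pc-\sum_{j=0}^{N-1}\log_p(s+j)=-N\Lambda_s(F)+O(|N|^2).
\]
Hence $\Lambda_s(\log_py)=\lim N^{-1}\sum_{j<N}\log_p(s+j)$, which is Diamond's formula for $G_p'(s)$ \cite{Diamond}.

Next let $s=j/p$ with $0<j<p$, and put $t=\rho/\sqrt p<\eps^{1/2}$. For $k\ge2$ we have $|s/k|t^k\le\rho^k/|k!|\le\rho$. So $e^{-sX}(1+X)^s\in\UU(t)$ by (U1). Comparing with \eqref{eq:unit} gives $|c-s|\le\sqrt p$. Hence $\|py/u_j-1\|_\theta<1$ for $\theta$ close to $1$. So the binomial series defines an analytic function $(py/u_j)^x$, which depends continuously on $x\in\ZZ_p$. It is therefore enough to prove the second formula for positive integers $x$. For these,
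\begin{align*}
\prod_{j=1}^{p-1}\Lambda_{j/p}\bigl((py/u_j)^x\bigr)
&=(-1)^x\prod_{j=1}^{p-1}\prod_{i=1}^x(j-pi)\\
&=(-1)^{px}\prod_{0<k<px,\ p\nmid k}k=\Gamma_{p,\mathrm M}(px).
\end{align*}
This completes the proof. \qed

\section{The natural boundary}

We now prove Theorem~\ref{thm:main}(c). We show that $|g|$ is uniformly large on certain level sets of $\nu$ which approach the boundary of $\Omega$. A connected affinoid on which $g$ stays bounded cannot cross them.

\subsection{Growth near the boundary}

\begin{proposition}\label{prop:barrier}
Let $S$ be either a bounded subset of $\CC_p$ at positive distance from $\ZZ_p$, or a single point of $\ZZ_p$ which is not a positive integer. Then there are numbers $\theta_i>1$ in $p^\QQ$, tending to $1$, such that
\[
\inf\{|g(s,z)|:\ s\in S,\ \nu(s,z)=\theta_i\}\longrightarrow\infty.
\]
\end{proposition}

\begin{proof}
Call a series $\Phi(x)=\sum a_kx^{-k-1}$ \emph{singular} if it converges for $|x|>\rho$ and $|a_k|\rho^{-k}$ is unbounded. The largest term of such a series on $|x|=\theta\rho$ tends to infinity as $\theta\to1$. It is unique for $\theta$ outside a discrete subset of $(1,\infty)$. So there are $\theta_i\in p^\QQ$ decreasing to $1$ such that $|\Phi|$ has a constant value $M_i$ on $|x|=\theta_i\rho$, and $M_i\to\infty$.

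Suppose first that $S=\{s\}\subset\ZZ_p$. Then $s-1$ has infinitely many nonzero digits. If $k$ is a truncation of its $p$-adic expansion, then $\binom{s-1}k$ is a unit by Lucas's theorem, so $|(s-1)^{\ul k}|\rho^{-k}=\omega(k)$. These values are unbounded. Hence \eqref{eq:upper} is singular, which settles this case.

In the remaining case, $\eps(s)$ lies in a fixed interval $[\eps_0,\eps_1]\subset(0,1)$ for $s\in S$. We compare $g$ with a single series that does not depend on $s$.

\emph{Step 1: the model series.} Write $\gamma(X)=\sum\gamma_kX^k/k!$ and put $\Phi(x)=\sum\gamma_kx^{-k-1}$. We claim that $\Phi$ is singular. It converges for $|x|>\rho$ because $|\gamma_k|\le|k!|$. For the unboundedness we use Hankel determinants, in the manner of P\'olya and Bertrandias. The identity
\[
\sum_{i,j}\gamma_{i+j}\frac{X^iY^j}{i!\,j!}=\gamma(X)\gamma(Y)e^{\pi XY}
=\sum_k\pi^kk!\cdot\frac{X^k\gamma(X)}{k!}\cdot\frac{Y^k\gamma(Y)}{k!}
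\]
factors the matrix $(\gamma_{i+j})_{0\le i,j<n}$ as $L\operatorname{diag}(\pi^kk!)L^{\mathsf T}$, with $L$ lower unitriangular. For $n=p^m$, the average digit sum of the integers $0\le k<n$ is $m(p-1)/2$. So the determinant has absolute value
\[
\rho^{n(n-1)}\prod_{k<n}\omega(k)=\rho^{n(n-1)}n^{n/2}.
\]
A bound $|\gamma_k|\le C\rho^k$ would make it at most $C^n\rho^{n(n-1)}$, which is false for large $n$. This proves the claim. Let $\theta_i$ and $M_i$ be the numbers attached to $\Phi$.

\emph{Step 2: comparison with $g$.} Let $s\in S$, and take $c,\lambda,U$ from Proposition~\ref{prop:gauss}. Write $U^{-1}=\sum v_jX^j$, so that $|v_j|\le\eps^{-j/3}$ and $\gamma(X/\lambda)=\sum_jv_jX^jB(X)$. The linear map $X^k/k!\mapsto(z-c)^{-k-1}$ sends $B$ to $g(s,z)$, and it turns multiplication by $X$ into $-\partial_z$. Hence for $z\notin D_s$,
\begin{equation}\label{eq:compare}
\lambda\,\Phi(\lambda(z-c))=\sum_{j=0}^\infty v_j(-\partial_z)^jg(s,z).
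\end{equation}
The rearrangement is valid, because the term involving $v_jb_k$ has absolute value at most $\omega(j+k)\nu^{-j-k}/|z-c|$, where $\nu=\nu(s,z)>1$.

\emph{Step 3: bounds for the derivatives.} Suppose that $1<\nu\le\eps_1^{-1/12}$. Then $|z-c|=\nu R<\sigma$, so $|z|=\sigma$. Put $t=\eps^{1/2}/\nu$. By \eqref{eq:unit} and (U1), the series $K(X)=e^{-zX}(1+X)^s$ lies in $\UU(t)$. Equation \eqref{eq:ode} says that
\[
\frac d{dX}\bigl(K(X)\,g(s,z+zX)\bigr)=-\frac{K(X)}{1+X}.
\]
Integrate formally, divide by $K$, and compare coefficients of $X^j$. Since $|1/i|\le i$ for $i\ge1$, we obtain
\[
\bigl|z^j\partial_z^jg(s,z)/j!\bigr|\le t^{-j}\max(|g(s,z)|,j).
\]
Now $|j!/z^j|=\omega(j)\eps^j$, so
\[
|v_j\,\partial_z^jg(s,z)|\le\omega(j)\,(\nu\eps^{1/6})^j\max(|g(s,z)|,j).
\]
Here $\nu\eps^{1/6}\le\eps_1^{1/12}<1$. By \eqref{eq:omega} and \eqref{eq:compare}, there is a constant $C$ depending only on $p$ and $\eps_1$ such that
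\[
\eps_0^{1/2}\,|\Phi(\lambda(z-c))|\le C\max(|g(s,z)|,1).
\]
Finally, $|\lambda(z-c)|=\nu\rho$. So for $\nu=\theta_i$ the left side is $\eps_0^{1/2}M_i$, which tends to infinity.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $V$ and $h$ be as in Theorem~\ref{thm:main}(c). Suppose that the first coordinates of the points of $V$ lie in a set $S$ as in Proposition~\ref{prop:barrier}. Then $V\subset\Omega$, and $h=g$ on $V$.
\end{lemma}

\begin{proof}
Choose $x_0\in V\cap\Omega$ near which $h=g$. Take $\theta=\theta_i$, with $i$ so large that $\theta<\nu(x_0)$ and $|g|>\sup_V|h|$ on $V\cap\{\nu=\theta\}$.

The sets $V^+=V\cap\{\nu\ge\theta\}$ and $V^-=V\cap\{\nu\le\theta\}$ are affinoid subdomains of $V$. This is clear if $S$ is a point. Otherwise, choose a power $N$ of $p$ with $\theta^N>1/\rho$ and with $\delta\ge1/N$ on $S$. The function $\psi=Q_N^2/(\pi^Ns^{\ul N})$ is analytic on $V$. By Lemmas~\ref{lem:sigma}(b) and~\ref{lem:Q}, the two sets are defined by $|\psi|\ge\theta^{2N}$ and $|\psi|\le\theta^{2N}$.

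Let $V_0$ be the connected component of $V^+$ that contains $x_0$. By \eqref{eq:exh}, $g$ is analytic on $V_0$, so $h=g$ on $V_0$. By the choice of $\theta$, the set $V_0$ does not meet $V^-$. Hence the function equal to $1$ on $V_0$, and to $0$ on $V^-$ and on the other components of $V^+$, is an analytic idempotent on $V$. Since $V$ is connected, $V=V_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(c)}

Lemma~\ref{lem:cross} settles the case of a line $s=s_0$. So let $V$ be a subdomain of the plane, or of a line $z=z_0$ with $z_0\ne0$. A rational subdomain of a polydisk is stable under all sufficiently small translations. Hence for large $m$, the set $V$ is stable under $(s,z)\mapsto(s+u,z)$ whenever $|u|\le p^{-m}$. For such $m$ put
\[
V_m=\{(s,z)\in V:\ \delta(s)\ge p^{-m}\}.
\]
This is an affinoid subdomain, defined by $|s-j|\ge p^{-m}$ for $0\le j<p^{m+1}$.

We claim that $V_m$ is connected. Choose $u$ with $\delta(u)=|u|=p^{-m}$. Since $\delta(u)\le\max(\delta(s),\delta(s+u))$, the affinoids $V_m$ and $V_m-(u,0)$ cover $V$. Let $e$ be an idempotent on $V_m$, and let $(s,z)\in V_m$. The disk $(s+p^m\OO)\times\{z\}$ meets $V_m$ in a closed disk with at most $p$ open disks removed, which is connected. So $e(s,z)=e(s+u,z)$ whenever both sides are defined. The two sides therefore glue to an idempotent on $V$, which must be constant. This proves the claim.

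For large $m$, the set $V_m$ meets the open set on which $h=g$, so Lemma~\ref{lem:cross} applies to it. Letting $m\to\infty$, we see that every point $(s,z)\in V$ with $s\notin\ZZ_p$ lies in $\Omega$ and satisfies $h(s,z)=g(s,z)$.

It remains to rule out a point $(a,z)\in V$ with $a\in\ZZ_p$ and $|z|\le\rho$. We may assume $z\ne0$, since a subdomain of the plane is open. Fix $m$ as above, and let $N$ be a positive multiple of $p^m$. Iterating \eqref{eq:rec} gives
\[
h(s,z)=\sum_{k<N}(s-1)^{\ul k}z^{-k-1}+(s-1)^{\ul N}z^{-N}h(s-N,z)
\]
for all $s\in a+p^m\OO$ outside $\ZZ_p$. By continuity it holds on all of $a+p^m\OO$. Take $s$ to be a positive integer $n\equiv a\pmod{p^m}$, and take $N\ge n$. Then
\[
h(n,z)=(n-1)!\,z^{-n}\sum_{k<n}\frac{z^k}{k!}.
\]
The sum is a unit, because $|z^k/k!|\le1/\omega(k)<1$ for $k\ge1$. So $|h(n,z)|\ge\omega(n-1)$. Digit sums are unbounded on every arithmetic progression, and this contradicts the boundedness of $h$. \qed

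\begin{proof}[Proof of Corollary~\ref{cor:der}]
If $\delta\ge1$, then $|s|=\delta=\sigma$. In Proposition~\ref{prop:center} we have $c_0=s$ and $c_1=-s^{1/p}$, which gives the formula for $D_s$.

By \eqref{eq:upper}, $(-1)^nd_n=-g(n+1,-1)$. Since $D_{s+1}=D_s$, Theorem~\ref{thm:main} reduces the second assertion to the equivalence
\[
-1\in D_s\iff|s^p-s+1|\le\rho^{p/2}.
\]
The left side forces $\sigma=1$, and the right side forces $|s^p-s|=1$. So in either case $|s|=\delta=1$. Then $-1\in D_s$ means that $|(1+s-s^{1/p})^p|\le\rho^{p/2}$. The equivalence follows because $(1+s-s^{1/p})^p\equiv s^p-s+1\pmod{p\OO}$ and $1/p<\rho^{p/2}$.
\end{proof}

\section{$p$-adic continuity and $m$-values}

In this last section we prove Theorem~\ref{thm:m}. Following \cite[\S3]{OR}, we work in an algebra of exponential generating functions. As in Proposition~\ref{prop:center}, Dwork's exponential lets us replace terms of degree $p^j$ by linear terms.

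Put $F=\sum f(n)X^n/n!$, so that $\log F=\sum\kappa_kX^k/k!$. The series $e^{-X}F$ is the exponential generating function of the Mahler coefficients of $f$. Let $\cA$ be the set of series $H=\sum h_nX^n/n!$ satisfying a fixed one of the conditions
\[
\text{(i) }n^\alpha|h_n|\to0,\qquad
\text{(ii) }\sup_n n|h_n|<\infty,\qquad
\text{(iii) }\limsup_n|h_n|^{1/n}<1.
\]
Then $f$ is respectively $C^\alpha$, Lipschitz or locally analytic exactly when $e^{-X}F\in\cA$; see \cite[\S\S51--54]{Schikhof} and \cite{Amice}. Continuity is the case $\alpha=0$.

Put $\|H\|_\alpha=\sup_n(n+1)^\alpha|h_n|$. This norm is submultiplicative. It makes $\cA$ a Banach algebra in case (i), and also in case (ii) with $\alpha=1$. In case (iii), $\cA$ is the algebra of series with radius of convergence greater than $\rho$, and it is contained in the other two.

\begin{lemma}\label{lem:small}
If $H\in\cA$, $H(0)=0$ and $\|H\|_0<1$, then $e^H$ and $\log(1+H)$ lie in $\cA$.
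\end{lemma}

\begin{proof}
The coefficient of $X^n/n!$ in $H^j/j!$ is a sum of products $h_{n_1}\cdots h_{n_j}$ with $n_1+\dots+n_j=n$, one for each partition of an $n$-element set into $j$ blocks. In each product some $n_i$ is at least $n/j$. Hence
\[
\|H^j/j!\|_\alpha\le j^\alpha\|H\|_\alpha\|H\|_0^{j-1}.
\]
So both series converge in $\cA$ in cases (i) and (ii). In case (iii), choose $t>1$ with $q=\sup_nt^n|h_n|<1$. The corresponding norm of $H^j/j!$ is at most $q^j$, and the same conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
We have $\log F=\sum_{j\ge1}(-1)^{j-1}(j-1)!\cdot(F-1)^j/j!$. The expansion over set partitions used above therefore shows that $|\kappa_k|\le1$. We must prove that $e^{-X}F\in\cA$ if and only if $\log F\in\cA$ and \eqref{eq:cong} holds.

Suppose first that $e^{-X}F\in\cA$. Choose a truncation $P$ of this series with $\|e^{-X}F-P\|_0<1$. Then $P(0)=1$ and $\|P\|_0\le1$, so $\|P^{-1}\|_0\le1$. By \eqref{eq:omega}, $|P-1|\le\rho$ on $|X|\le\rho$. As $P$ is a polynomial, $|P-1|<1$ on some larger disk. Hence $P^{-1}$ and $\log P$ lie in $\cA$. Lemma~\ref{lem:small} applies to $H=(e^{-X}F-P)/P$, and so
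\[
\log F=X+\log P+\log(1+H)\in\cA.
\]

Now suppose that $\log F\in\cA$. It remains to show that in this case $e^{-X}F\in\cA$ is equivalent to \eqref{eq:cong}. Since $\kappa_k\to0$, the set $I=\{k:|\kappa_k|=1\}$ is finite. By Lemma~\ref{lem:small}, $\exp(\sum_{k\notin I}\kappa_kX^k/k!)$ is a unit of $\cA$. If $k\in I$ is not a power of $p$, then $|\kappa_k/k!|\rho^k=1/\omega(k)<\rho$. So $\exp(\kappa_kX^k/k!)$ is a unit of $\cA$ by (U1).

If $k=p^j\in I$, choose $\beta_j$ with $\beta_j^k=\kappa_k\pi^{k-1}/k!$. By Wilson's theorem, $(p^i)!/(p^{i-1})!$ lies in $(-p)^{p^{i-1}}(1+p\ZZ_p)$ for each $i\ge1$. Hence $\pi^{k-1}/k!\equiv1\pmod p$, and $\beta_j\equiv\kappa_k^{1/k}\pmod\mm$. With $Y=\beta_jX/\pi$ we have
\[
\exp(\kappa_kX^k/k!-\beta_jX)=\exp(\pi(Y^k-Y)),
\]
which is a unit of $\cA$ by (U3).

Let $\beta$ be the sum of these $\beta_j$. We have shown that $e^{-X}F$ is $e^{(\beta-1)X}$ times a unit of $\cA$. The series $e^{(\beta-1)X}=\sum(\beta-1)^nX^n/n!$ lies in $\cA$ exactly when $|\beta-1|<1$, and this is \eqref{eq:cong}.
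\end{proof}

\subsection{Remaining questions}

For $p=2$ and $p=3$, a center of $D_s$ is produced by the induction in Lemma~\ref{lem:frob}. Is there a formula as short as the one in Proposition~\ref{prop:center}? Our methods also say nothing about the arithmetic nature of the values of $g$. In particular, they do not decide Schikhof's question, recalled in \cite[\S5.3]{OR}, of whether the $p$-adic number $-g(0,-1)=\sum_{k\ge0}k!$ is irrational.

\end{document}
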